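# Quiver matrix integrals and Donaldson–Thomas invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge theory of a quiver with potential, reduced to a point, is a finite dimensional supersymmetric integral. It depends on a dimension vector and on a real Fayet–Iliopoulos parameter $\theta$. It has flat directions, and its limit for large $\theta$ is expected to be the rational Donaldson–Thomas invariant. We prove this for all dimension vectors, primitive or not, under a properness condition on the matter fields.

We also evaluate the integral for finite $\theta$. We show that it converges absolutely and satisfies a smooth form of the Kontsevich–Soibelman wall-crossing formula. This gives a closed expression in terms of Joyce–Song invariants and generalized error functions.

## 1. Introduction

### 1.1. Quiver matrix integrals

Let $Q=(Q_0,Q_1)$ be a finite quiver with a potential $W$. Let $m\in\mathbb R^{Q_1}$ be a collection of *masses*, possibly zero, which add up to zero along each cycle of $W$. For a dimension vector $d$, let $V$ be the space of representations. Put $K=\prod_i U(d_i)/U(1)$, with Lie algebra $\mathfrak k$ of dimension $n$.

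These data define a gauge theory with four supercharges [Den]. Its reduction to a point has the partition function
$$
Z_d(\theta)=\frac{(2/\pi^3)^{n/2}}{\operatorname{vol}K}\int_{\mathfrak k^4\times V}\operatorname{Pf}(X,v)\,e^{-U(X,v)}\,dX\,dv,\qquad \theta\in\mathbb R^{Q_0}. \tag{1.1}
$$
Here $U\geq0$ is the scalar potential and the polynomial $\operatorname{Pf}$ is the integral over the fermions, see Subsection 2.4.

The function $U$ does not grow along commuting quadruples $X$. We assume throughout that $(Q,W,m)$ is *confining*, which excludes such flat directions in the variable $v$ (Definition 2.1). This holds for acyclic quivers, for all quivers with $W=0$ and positive masses, and for tripled quivers with the cubic potential and suitable masses.

### 1.2. The bulk index and rational invariants

Integrals like (1.1) arise as the bulk term of the Witten index of gauged quantum mechanics [Yi, SS]. For unitary groups no other contribution to this term is expected [HY].

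For pure Yang–Mills theory, convergence was proved by Austing–Wheater [AW]. Moore–Nekrasov–Shatashvili [MNS] found the value $\pm1/N^2$ for $SU(N)$ by a formal deformation to a contour integral. Hori–Kim–Yi [HKY] derived a residue formula for the index of a general gauge theory by path integral localization, after sending $\theta$ to infinity.

Lee–Yi [LY, Section 5] proposed that, for non-primitive $d$, the bulk index is the rational invariant of the wall-crossing formulas of Joyce–Song and Kontsevich–Soibelman [JS, KS]. For the matrix integral, this predicts
$$
\lim_{t\to\infty}Z_d(t\theta)=J_d(\theta):=(-1)^{\dim V-n}\,\overline{\mathrm{DT}}{}^d(\theta). \tag{1.2}
$$

For finite $\theta$, scattering states are expected to contribute the generalized error functions of [ABMP]. These are the functions which occur in the modular completions of DT series [AMP]. They were obtained by Pioline [Pio] for two particles, and by Pioline–Raj [PR] for any number of particles. Both computations use the effective mechanics of point particles on the Coulomb branch. The non-abelian regions, where particles meet, are not part of that model.

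### 1.3. The large $\theta$ limit

Write $|d|=\sum_i d_i$ and $s_\theta(d)=\theta\cdot d/|d|$, and put
$$
\langle d',d''\rangle=\sum_{a\colon i\to j}(d'_jd''_i-d'_id''_j).
$$
We call $\theta$ *generic* if $s_\theta(d')=s_\theta(d'')$ implies $\langle d',d''\rangle=0$. Our first result proves (1.2).

**Theorem 1.1** (Theorems 3.1 and 6.1). *The integral (1.1) converges absolutely for all $d$ and $\theta$. If $\theta$ is generic, then $Z_d(t\theta)\to J_d(\theta)$ as $t\to\infty$.*

### 1.4. Smooth wall-crossing

The invariants $J_d(\theta)$ jump along walls, while $Z_d(\theta)$ is smooth. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.2** (Theorem 4.1). *We have*
$$
\mathrm dZ_d=\frac12\sum_{d'+d''=d}\langle d',d''\rangle\,Z_{d'}Z_{d''}\;\mathrm d\Phi\!\left(\frac{s_\theta(d')-s_\theta(d'')}{\sqrt{1/|d'|+1/|d''|}}\right). \tag{1.3}
$$

Joyce [J] constructed holomorphic generating functions which satisfy an equation of the same shape. In our case the equation is a property of the integral, and its proof does not use DT theory.

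### 1.5. The closed formula

Let $\mathfrak L$ be the Lie algebra with basis $e_d$, for $d\neq0$, and bracket $[e_{d'},e_{d''}]=\langle d',d''\rangle e_{d'+d''}$. In its completed enveloping algebra, consider
$$
\mathcal A=1+\sum_d\mathcal A_d:=\prod_{s\in\mathbb R}\exp\Big(\sum_{s_\theta(d)=s}J_d(\theta)e_d\Big), \tag{1.4}
$$
with $s$ increasing from left to right. The wall-crossing formula says that $\mathcal A$ does not depend on $\theta$.

Given dimension vectors $d_1,\dots,d_k$, let $y_j$ be independent Gaussian variables with mean $\theta\cdot d_j$ and variance $|d_j|$. Define
$$
E_\theta(d_1,\dots,d_k)=\mathbb P\left(\frac{y_1+\dots+y_j}{|d_1|+\dots+|d_j|}<\frac{y_1+\dots+y_k}{|d_1|+\dots+|d_k|}\ \text{ for all }j<k\right).
$$
This is the Gaussian measure of a simplicial cone, hence a linear combination of generalized error functions.

**Theorem 1.3** (Theorem 6.1). *For all $d$ and $\theta$,*
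$$
Z_d(\theta)\,e_d=\sum_{k\geq1}\ \sum_{d_1+\dots+d_k=d}(-1)^{k-1}E_\theta(d_1,\dots,d_k)\,\mathcal A_{d_1}\cdots\mathcal A_{d_k}. \tag{1.5}
$$

Thus (1.1) is a Gaussian average of Reineke's solution of the Harder–Narasimhan recursion [Rei].

### 1.6. The method

By supersymmetry, a derivative of $Z_d$ is a boundary term at infinity. There the eigenvalues of $X$ form clusters. We show that only configurations with two clusters contribute, and this gives (1.3). The equation implies that a certain ordered exponential is independent of $\theta$. We identify this exponential with $\mathcal A$ by treating primitive dimension vectors and adding a framing vertex.

Our results concern the unrefined, finite dimensional integral. We do not prove the corresponding statements for the trace of the heat operator.

## 2. Preliminaries

### 2.1. Notations

Dimension vectors are non-zero, and $c<d$ means that $c\ne d$ and $c_i\le d_i$ for all $i$. The potential is a finite linear combination of cycles of length at least three. We also write $W$ for its trace on
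$$
V=\bigoplus_{a\colon i\to j}\operatorname{Hom}(\mathbb C^{d_i},\mathbb C^{d_j}).
$$
We identify $\mathfrak k$ with the tuples of Hermitian matrices of total trace zero, and put $\mathfrak g=\mathfrak k\otimes\mathbb C$. All norms and volumes come from $|A|^2=\operatorname{tr}A^\dagger A$, except that $dv$ is normalized by $\int e^{-|v|^2}dv=1$.

An element $A\in\mathfrak g$ acts on $V$ by $(Av)_a=A_jv_a-v_aA_i$. The masses act by $(mv)_a=m_av_a$. Let $T$ be the closure of the group of operators $e^{\mathrm itm}$, for $t\in\mathbb R$. The moment map $\mu\colon V\to\mathfrak k$ is defined by $\operatorname{tr}A\mu(v)=v^\dagger Av$. We put
$$
\zeta=\theta-s_\theta(d)\cdot\mathrm{id}\in\mathfrak k,\qquad \nabla W=(\mathrm dW)^\dagger\in V.
$$
Since $W$ is invariant, $\nabla W(v)$ is orthogonal to $\mathfrak gv$.

### 2.2. Confining potentials

**Definition 2.1.** The triple $(Q,W,m)$ is *confining* if, for each $d$, the function
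$$
P(v)=|\mu(v)|^2+|\nabla W(v)|^2+\min_{A\in\mathfrak g}|(A+m)v|^2
$$
tends to infinity with $|v|$.

The function $P$ is semialgebraic, so the condition implies
$$
|v|\leq C(1+P(v))^C. \tag{2.1}
$$

**Lemma 2.2.** *Assume that $W$ is homogeneous or zero. Assume also that a critical point of $W$ is nilpotent whenever the traces of all cycles of non-zero mass vanish on it. Then $(Q,W,m)$ is confining.*

*Proof.* Suppose that $|v_k|\to\infty$ with $P(v_k)$ bounded, and let $u$ be a limit point of $v_k/|v_k|$. Then $\mu(u)=0$ and $\nabla W(u)=0$. Let $f$ be the trace of a cycle of length $l$ and mass $m_f$. For a minimizing $A$, we have
$$
m_ff(v_k)=\mathrm df((A+m)v_k)=O(|v_k|^{l-1}).
$$
Hence $m_ff(u)=0$, and $u$ is nilpotent. It is also semisimple because $\mu(u)=0$. So $u=0$, a contradiction. ∎

The lemma covers the examples in Subsection 1.1. For a tripled quiver, give mass $1$ to the doubled arrows and mass $-2$ to the added loops. The added loops act by a scalar on each simple factor of a critical point. The hypothesis on traces forces these scalars to vanish, and all cycles in the remaining arrows have positive mass.

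### 2.3. Donaldson–Thomas invariants

A representation of dimension $d$ is *$\theta$-semistable* if each non-zero subrepresentation has slope at least $s_\theta(d)$. Let $\overline{\mathrm{DT}}{}^d(\theta)\in\mathbb Q$ be the Joyce–Song invariant of the Jacobi algebra of $(Q,W)$. We use the following published results.

1. The product (1.4) is independent of $\theta$ [JS, Section 7.3]. This is the image of the Harder–Narasimhan identity under the Lie algebra map of Joyce–Song. Our $e_d$ is their generator multiplied by $(-1)^{\dim V-n-1}$.

2. Suppose that $s_\theta(c)\neq s_\theta(d)$ for all $c<d$. Then $K_{\mathbb C}$ acts freely on the stable locus $V^{\rm st}$, and the quotient $M$ is a smooth variety equal to $\mu^{-1}(\zeta)/K$ [Kin]. In this case $\overline{\mathrm{DT}}{}^d(\theta)$ is the Euler characteristic of $\operatorname{Crit}(W)\subset M$ weighted by the Behrend function [JS, Section 7.3].

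3. Let $f$ be a regular function on a smooth quasi-projective variety of dimension $k$, with Milnor fibres $F_p$. The Behrend function of $\operatorname{Crit}(f)$ is $(-1)^k(1-\chi(F_p))$. If $\operatorname{Crit}(f)$ is proper, its weighted Euler characteristic is the intersection number of $\mathrm df$ with the zero section [Beh, Section 1.2 and Theorem 4.18].

### 2.4. The action

For $X=(X_1,\dots,X_4)\in\mathfrak k^4$, put
$$
\sigma=X_1+\mathrm iX_2,\qquad \phi=X_3+\mathrm iX_4,\qquad \mathbf X=\begin{pmatrix}\phi^\dagger&\sigma^\dagger\\-\sigma&\phi\end{pmatrix}.
$$
On $V$ we use $\phi_m=\phi+m$ in place of $\phi$, and write $\mathbf X_m$ for the resulting matrix. The scalar potential is
$$
U=|(X_3+m)v|^2+\sum_{\alpha\neq3}|X_\alpha v|^2+|\nabla W|^2+\tfrac12|\mu-\zeta|^2+\tfrac12\sum_{\alpha<\beta}|[X_\alpha,X_\beta]|^2 .
$$

The odd variables are the columns $\Psi=(\psi,\chi)\in V^2$ and $\Theta=(\rho,\lambda)\in\mathfrak g^2$, and the rows $\bar\Psi=(\bar\psi,\bar\chi)\in (V^*)^2$ and $\bar\Theta=(\bar\rho,\bar\lambda)\in\mathfrak g^2$. Their action is
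$$
S=\bar\Psi\mathbf X_m\Psi+\bar\Psi\Theta v+v^\dagger\bar\Theta\Psi-\tfrac12\operatorname{tr}\bar\Theta[\mathbf X^\dagger,\Theta]+W''(\psi,\chi)+\overline{W''}(\bar\psi,\bar\chi),
$$
where $W''$ is the Hessian. We normalize the Berezin integral by $\int e^{-\bar\Psi\Psi-\operatorname{tr}\bar\Theta\Theta}=1$ and set $\operatorname{Pf}=\int e^{-S}$.

For a function $O$ of all the variables, let $I[O]$ be the integral (1.1) with $\operatorname{Pf}$ replaced by $\int Oe^{-S}$.

### 2.5. Supersymmetry

We use the cohomological form of the action, as in [Wit, MNS]. Introduce even variables $D\in\mathfrak k$ and $F\in V$, with measure normalized by $\int e^{-|D|^2/2-|F|^2}=1$. Put $\eta=\rho+\bar\rho$ and $2\mathrm i\xi=\rho-\bar\rho$. Define an odd derivation $\delta$ by $\delta\phi=0$ and
$$
\begin{aligned}
\delta v&=\psi, & \delta\psi&=\phi_mv, & \delta v^\dagger&=\bar\psi, & \delta\bar\psi&=-v^\dagger\phi_m,\\
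\delta\chi&=\mathrm iF, & \delta F&=-\mathrm i\phi_m\chi, & \delta\bar\chi&=\mathrm iF^\dagger, & \delta F^\dagger&=\mathrm i\bar\chi\phi_m,\\
\delta\sigma&=-\lambda, & \delta\lambda&=-[\phi,\sigma], & \delta\sigma^\dagger&=\bar\lambda, & \delta\bar\lambda&=[\phi,\sigma^\dagger],\\
\delta\phi^\dagger&=\eta, & \delta\eta&=[\phi,\phi^\dagger], & \delta\xi&=D, & \delta D&=[\phi,\xi].
\end{aligned}
$$
This derivation has zero divergence. Its square is the infinitesimal action of $\phi+m$, so $\delta^2$ kills $(K\times T)$-invariant functions. With $\omega=\sigma v+\nabla W$, set
$$
\begin{aligned}
\Lambda={}&-\mathrm i\bar\chi F+\bar\chi\omega+\omega^\dagger\chi+\tfrac12\big(v^\dagger\phi_m^\dagger\psi-\bar\psi\phi_m^\dagger v\big)+\operatorname{tr}\xi\Big(\tfrac12D+\mathrm i\big(\mu-\zeta+\tfrac12[\sigma,\sigma^\dagger]\big)\Big)\\
&-\tfrac14\operatorname{tr}\big(\sigma^\dagger[\phi^\dagger,\lambda]+\bar\lambda[\phi^\dagger,\sigma]\big)+\tfrac18\operatorname{tr}\eta[\phi,\phi^\dagger].
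\end{aligned}
$$

**Lemma 2.3.** *We have $\int e^{-\delta\Lambda}\,dD\,dF=e^{-U-S}$. Suppose that $\Lambda$ varies with a parameter on which $\delta$ does not depend. Then, for a smooth compactly supported function $f(X,v)$, the derivative of $I[f]$ is*
$$
\dot I[f]=I[\delta f\cdot\dot\Lambda]. \tag{2.2}
$$

*Proof.* On expanding $\delta\Lambda$, the terms which contain odd variables add up to $S$. After integration over $D$ and $F$, the other terms give
$$
|\omega|^2+\tfrac12\big|\mu-\zeta+\tfrac12[\sigma,\sigma^\dagger]\big|^2+\tfrac12\big(|\phi_mv|^2+|\phi_m^\dagger v|^2\big)+\tfrac14\big(|[\phi,\sigma]|^2+|[\phi^\dagger,\sigma]|^2\big)+\tfrac18|[\phi,\phi^\dagger]|^2 .
$$
This equals $U$, because $\nabla W\perp\sigma v$ and
$$
|\sigma v|^2=|X_1v|^2+|X_2v|^2-\tfrac12\operatorname{tr}\mu[\sigma,\sigma^\dagger].
$$
The identity (2.2) follows from $\int\delta(f\dot\Lambda e^{-\delta\Lambda})=0$. ∎

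We need three extensions of the lemma.

- By (2.1), $e^{-U}$ decays faster than any power of $|v|$. So it is enough that $f$ is a compactly supported function of $X$ alone.
- We may replace $m$ by $zm$ in $\phi_m$, for $z\in\mathbb C^*$. Then $\delta$ depends only on $z$, and $\Lambda$ depends only on $\bar z$.
- On an invariant open set containing the compact support of $f$, we may replace $\nabla W$ by any smooth $(K\times T)$-equivariant map $u$ with $u(v)\perp\mathfrak gv$. The Hessian terms of $S$ become $-\bar\chi\,\delta u+\delta u^\dagger\chi$.

## 3. Convergence and boundary terms

Fix a smooth function $f$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $f_R=f(|X|^2/R^2)$ for $R\geq1$. In this section we prove:

**Theorem 3.1.**

1. *The integral (1.1) converges absolutely.*
2. *It does not change when $W(v)$ is replaced by $t^{-3}W(tv)$ and $m$ by $t'm$, for $t,t'>0$.*
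3. *The first derivatives of $I[f_R]$ in $\theta$ are bounded, uniformly in $R$ and locally uniformly in $\theta$.*

We give the argument in Subsection 3.1. It uses three lemmas, which are proved in Subsection 3.2. The constants $C$ are locally uniform in the parameters.

### 3.1. Proof of Theorem 3.1

A diagonal quadruple $x\in\mathfrak k^4$ is a configuration of $|d|$ points $x_k\in\mathbb R^4$ with sum zero, one for each basis vector. Let $\Gamma$ be the lattice of configurations with all differences $x_k-x_l$ in $\mathbb Z^4$. For $A$ in $\mathfrak g$ or in $V$, put
$$
w_{kl}=1+|x_k-x_l|,\qquad \|A\|_p=\sum w_{kl}^p|A_{kl}|,
$$
where the sum is over all matrix entries. These norms are submultiplicative, since $w_{kl}\leq w_{kj}w_{jl}$. For $B\geq1$, define the box
$$
\Omega(x,B)=\{(X,v):\ \|X_\alpha-x_\alpha\|_1\leq B\text{ for all }\alpha,\ \|v\|_1\leq B\}.
$$

Choose a spanning tree of minimal length on the points $x_k$. Let $r_1\geq r_2\geq\cdots$ be the values of $w$ on its edges.

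Let $O$ be a product of $j$ linear forms in $\Theta,\bar\Theta$, of norm at most one at each point, with a fixed polynomial in $v,v^\dagger,\Psi,\bar\Psi$. Lemmas 3.3 and 3.4 give
$$
\int_{K\cdot\Omega(x,B)}\Big|\int Oe^{-S}\Big|\,dX\,dv\leq CB^C\,r_1^{3j/2}\prod_\tau r_\tau^{-6}. \tag{3.1}
$$
By Lemma 3.2, the sets $K\cdot\Omega(x,B)$ with $x\in\Gamma$ and $B=Ct^C$ cover $\{U\leq t\}$ for $t\ge2$.

A point of $\Gamma$ is determined by its tree and by one vector of $\mathbb Z^4$ for each edge. The sum of $(1+|z|)^{-6}$ over $z\in\mathbb Z^4$ is finite. Hence $\int_{U\leq t}|\operatorname{Pf}|\leq Ct^C$, and (1) follows.

We now bound the right side of (2.2) for $f=f_R$. The factor $\delta f_R$ is a linear form in $\Theta,\bar\Theta$ of norm at most $C/R$. It is supported on $R\leq|X|\leq\sqrt2R$, and a box which meets this set has $r_1\leq C(R+B)$. Thus the integral of the absolute value over $\{U\leq t\}$, without the factor $e^{-U}$, is at most
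$$
\frac{CB^C}{R}\sum_{x\in\Gamma,\ r_1\leq C(R+B)}r_1^{3j/2}\prod_\tau r_\tau^{-6}. \tag{3.2}
$$

For a variation of $\theta$, we have $\dot\Lambda=-\mathrm i\operatorname{tr}\xi\dot\zeta$, so $j=2$. The sum of $r_1^{-3}$ over the longest edge is $O(R+B)$. Therefore (3.2) is $O(B^C)$, which proves (3). We record that the terms of (3.2) with $r_2>L$ add up to $O(B^CL^{-2})$.

For a variation of $W$, or of $\bar z$ in the mass $zm$, the function $\dot\Lambda$ does not involve $\Theta,\bar\Theta$. Then $j=1$ and (3.2) is $O(B^C/R)$. So the derivative of $I[f_R]$ tends to zero locally uniformly. This proves the claim about $W$.

Finally, $I[f_R]$ depends on $z$ only through $|z|$. Indeed, the action and the measure are unchanged if we multiply

- $\phi$ and $z$ by $e^{2\mathrm i\alpha}$,
- $\psi,\bar\psi,\lambda,\bar\lambda$ by $e^{\mathrm i\alpha}$,
- $\chi,\bar\chi,\rho,\bar\rho$ by $e^{-\mathrm i\alpha}$.

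Hence its derivative in $|z|$ also tends to zero, and (2) follows. ∎

### 3.2. The estimates

**Lemma 3.2.** *If $U(X,v)\leq t$ and $t\geq2$, then $(X,v)\in K\cdot\Omega(x,Ct^C)$ for some $x\in\Gamma$.*

*Proof.* Call a quantity bounded if it is at most $Ct^C$. By (2.1), $v$ is bounded. So are all $X_\alpha v$ and all $[X_\alpha,X_\beta]$.

We first show that Hermitian matrices $A_1,\dots,A_p$ with bounded commutators have bounded off-diagonal parts in some orthonormal basis. Cut the spectrum of $A_1$ at each gap of length more than one. On each resulting block, $A_1$ is at bounded distance from a scalar. The entries of $A_2,\dots,A_p$ between different blocks are bounded, so their diagonal blocks have bounded commutators. We conclude by induction on $p$.

Apply this at each vertex. Then choose the $K$-conjugate $X=x+Y$, with $x$ diagonal and $Y$ off-diagonal, for which $|Y|$ is minimal. In particular, $Y$ is bounded. Minimality gives $(x_k-x_l)\cdot Y_{kl}=0$, where $Y_{kl}\in\mathbb C^4$. The identity
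$$
[x_\alpha,Y_\beta]-[x_\beta,Y_\alpha]=[X_\alpha,X_\beta]-[Y_\alpha,Y_\beta]
$$
shows that $(x_k-x_l)\wedge Y_{kl}$ is bounded. Hence $\|Y\|_1$ is bounded. Since $x_\alpha v=X_\alpha v-Y_\alpha v$, the norm $\|v\|_1$ is bounded too.

Replacing $x$ by a nearest point of $\Gamma$ changes each $w_{kl}$ by at most a constant factor. ∎

Let $\Delta_{\mathfrak g}$ and $\Delta_V$ be the products of $w_{kl}^2$ over all matrix entries of $\mathfrak g$ and of $V$, respectively.

**Lemma 3.3.** *The volume of $K\cdot\Omega(x,B)$ is at most $CB^C(\Delta_{\mathfrak g}\Delta_V)^{-1}$.*

*Proof.* The elements $g=e^{\mathrm iA}$ with $A\in\mathfrak k$ and $\|A\|_2\leq1$ form a subset of $K$ of volume at least $C^{-1}\Delta_{\mathfrak g}^{-1}$. They satisfy $\|g^{\pm1}\|_2\leq C$ and $\|[g,x_\alpha]\|_1\leq C$. So they map $\Omega(x,B)$ into $\Omega(x,CB)$.

Thus each point of $K\cdot\Omega(x,B)$ is moved into $\Omega(x,CB)$ by a subset of $K$ of at least that volume. By Fubini's theorem,
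$$
\operatorname{vol}(K\cdot\Omega(x,B))\leq C\Delta_{\mathfrak g}\operatorname{vol}\Omega(x,CB)\leq CB^C\Delta_{\mathfrak g}\cdot\Delta_{\mathfrak g}^{-2}\Delta_V^{-1}.\qquad∎
$$

The weight $r^{-6}$ for the edges of a tree is familiar from the one-loop approximation of pure Yang–Mills integrals [AIKKT]. The next lemma shows that it gives a uniform upper bound.

**Lemma 3.4.** *For $O$ as in (3.1), we have on $K\cdot\Omega(x,B)$*
$$
\Big|\int Oe^{-S}\Big|\leq CB^C\Delta_{\mathfrak g}\Delta_V\,r_1^{3j/2}\prod_\tau r_\tau^{-6}.
$$

*Proof.* By $K$-invariance of $S$, we may work on $\Omega(x,B)$. Removing an edge $\tau$ splits the points into two sets. Since the tree is minimal, $w_{kl}\geq r_\tau$ whenever $k$ and $l$ lie in different sets. Let $P_\tau\in\mathfrak k$ be the traceless part of the projector onto one of the sets. The $P_\tau$ form a basis of the diagonal part of $\mathfrak g$, and only finitely many such bases occur.

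Substitute
$$
\Theta=\sum_\tau r_\tau^{3/2}\hat\Theta_\tau P_\tau+\sum_{k\neq l}w_{kl}^{-1/2}\hat\Theta_{kl}E_{kl},\qquad \Psi_{kl}=w_{kl}^{-1/2}\hat\Psi_{kl},
$$
where $E_{kl}$ are the matrix units, and likewise for $\bar\Theta,\bar\Psi$. Up to a constant, the Berezin measure acquires the factor $\Delta_{\mathfrak g}\Delta_V\prod r_\tau^{-6}$. The coefficients of $O$ become $O(B^Cr_1^{3j/2})$. It remains to check that the coefficients of $S$ are $O(B^C)$.

A term containing $x$ has coefficient $O(|x_k-x_l|/w_{kl})$. No term contains two of the variables attached to the $P_\tau$. A term containing one of them couples it to an entry $(k,l)$ of $X-x$ or $v$, and to the corresponding odd entry. Here $k$ and $l$ are separated by $\tau$, so the coefficient is
$$
O\big(r_\tau^{3/2}\cdot Bw_{kl}^{-1}\cdot w_{kl}^{-1/2}\big)=O(B).
$$
All other coefficients were $O(B^C)$ before the substitution, and they do not increase. ∎

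## 4. The wall-crossing equation

The main result of this section is:

**Theorem 4.1.** *The function $Z_d$ is smooth and satisfies (1.3).*

We fix notation for a decomposition $d=d'+d''$. Let $P',P''$ be the projectors onto the two summands, and put
$$
q^2=\frac1{|d'|}+\frac1{|d''|},\qquad \epsilon=\frac1q\Big(\frac{P'}{|d'|}-\frac{P''}{|d''|}\Big),\qquad z=\operatorname{tr}\epsilon\zeta=\frac{s_\theta(d')-s_\theta(d'')}{q}.
$$
The unit vector $\epsilon\in\mathfrak k$ acts by $\pm q$ on the off-diagonal blocks. Its centralizer $H\subset K$ is an extension of $K'\times K''$ by a circle of length $2\pi/q$. Put $N=\dim K/H$.

Write
$$
X=x\epsilon+X'+X''+Y,\qquad v=v'+v''+v_\perp,
$$
where now $x\in\mathbb R^4$, and $Y$ and $v_\perp$ are off-diagonal. Let $q_p=\pm q$ be the charges of the entries $v_p$ of $v_\perp$. Then $\sum_pq_p=q\langle d',d''\rangle$.

Let $\Sigma(B)$ be the set defined by the gauge condition $\sum_\alpha x_\alpha Y_\alpha=0$ and by
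$$
R/2\leq|x|\leq2R,\qquad |X'|,|X''|,|v'|,|v''|\leq B,\qquad |Y|,|v_\perp|\leq B/R. \tag{4.1}
$$

### 4.1. Proof of Theorem 4.1

Vary $\theta$ along a line. By (2.2),
$$
\dot I[f_R]=I\big[\delta f_R\cdot\tfrac12\operatorname{tr}(\bar\rho-\rho)\dot\zeta\big]. \tag{4.2}
$$
It is enough to show that (4.2) converges to the right side of (1.3). Indeed, Theorem 3.1(3) then allows us to integrate the limit along the line, and smoothness follows by induction on $|d|$.

*Step 1: reduction to two clusters.* By (3.2) and the bounds following it, we may discard the set $\{U>t\}$ and the boxes with $r_2>L$. The error tends to zero, uniformly in $R$, if $t$ and then $L$ are taken large.

In each remaining box, the longest edge separates two clusters of bounded diameter. Their distance is comparable to $R$. So each remaining point is conjugate to one which satisfies (4.1), for some $(d',d'')$ and some $B$ independent of $R$.

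By Lemma 4.2 below, we may therefore integrate over $K\times_H\Sigma(B)$ with the Jacobian $(q|x|)^N$, sum over ordered pairs $(d',d'')$, and divide by two. We let $R\to\infty$ first and $B\to\infty$ afterwards.

*Step 2: rescaling.* Write $\Theta=\Theta_0\epsilon+\Theta'+\Theta''+\Theta_\perp$, and decompose the other odd variables in the same way. Substitute
$$
x\to Rx,\quad (Y,v_\perp)\to R^{-1}(Y,v_\perp),\quad \Theta_0\to R^{3/2}\Theta_0,\quad(\Theta_\perp,\Psi_\perp)\to R^{-1/2}(\Theta_\perp,\Psi_\perp),
$$
and likewise for the barred variables. The measure, including the Jacobian, acquires the factor $R^{4-6}$. The insertion in (4.2), divided by $R^2$, tends to
$$
\dot z\,f'(|x|^2)\,O_0,\qquad O_0=\tfrac12\big(\phi(\rho+\bar\rho)-\bar\sigma\lambda+\sigma\bar\lambda\big)(\bar\rho-\rho).
$$
Here, and for the rest of the proof, $\phi,\sigma,\rho,\lambda,\bar\rho,\bar\lambda$ denote the components along $\epsilon$.

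The domain is now a fixed compact set. On it we have the uniform limits
$$
U\to U'+U''+\tfrac12z^2+q^2|x|^2\big(|v_\perp|^2+\tfrac12|Y|^2\big),\qquad S\to S'+S''+S_1+S_2 .
$$
The primed terms are the actions for $d'$ and $d''$, and
$$
\begin{aligned}
S_1&=\sum_pq_p\big(\bar\Psi_p\mathbf x\Psi_p+\bar\Psi_p\Theta_0v_p+\bar v_p\bar\Theta_0\Psi_p\big),\\
S_2&=-\tfrac12\operatorname{tr}\big(\bar\Theta_\perp\mathbf x^\dagger[\epsilon,\Theta_\perp]+\bar\Theta_\perp[\mathbf Y^\dagger,\epsilon]\Theta_0+\bar\Theta_0[\epsilon,\mathbf Y^\dagger]\Theta_\perp\big).
\end{aligned}
$$
No term diverges, because $\epsilon$ acts trivially on the diagonal blocks. By Theorem 3.1(1) for $d'$ and $d''$, we may let $B\to\infty$. The primed variables then give the factor $Z_{d'}Z_{d''}$.

*Step 3: the off-diagonal blocks.* Since $O_0$ is quadratic in $\Theta_0,\bar\Theta_0$, we may ignore quartic terms in these variables.

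Integration over $\Psi_p,\bar\Psi_p$ gives
$$
q^2|x|^2\exp\big(q_p|v_p|^2\,\bar\Theta_0\mathbf x^\dagger\Theta_0/|x|^2\big).
$$
The Gaussian in $v_p$ has total mass $(q|x|)^{-2}$, and the mean of $|v_p|^2$ is also $(q|x|)^{-2}$. So the matter fields contribute
$$
1+\frac{\langle d',d''\rangle}{q|x|^4}\,\bar\Theta_0\mathbf x^\dagger\Theta_0 . \tag{4.3}
$$

Integration over $\Theta_\perp,\bar\Theta_\perp$ gives $(q^2|x|^2/4)^N$ times the exponential of a quadratic form in $\Theta_0,\bar\Theta_0$. Its coefficients are linear combinations of the numbers $\operatorname{tr}\epsilon[Y_\alpha,Y_\beta]$. These have Gaussian mean zero, since the covariance of $Y$ is symmetric in $\alpha,\beta$.

The variable $Y$ ranges over a space of dimension $3N$. Including the Jacobian and their share of the constant in (1.1), the gauge fields contribute
$$
\Big(\frac2{\pi^3}\Big)^{N/2}(q|x|)^N\Big(\frac{2\pi}{q^2|x|^2}\Big)^{3N/2}\Big(\frac{q^2|x|^2}4\Big)^N=1 .
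$$

*Step 4: the relative position.* We have
$$
\bar\Theta_0\mathbf x^\dagger\Theta_0=\phi\bar\rho\rho-\bar\sigma\bar\rho\lambda+\sigma\bar\lambda\rho+\bar\phi\bar\lambda\lambda,\qquad \int\bar\rho\rho\bar\lambda\lambda=1.
$$
It follows that $\int O_0\,\bar\Theta_0\mathbf x^\dagger\Theta_0=-|x|^2$. The part of the constant in (1.1) which has not been used is $(2/\pi^3)^{1/2}q/2\pi$. By (4.3), the pair $(d',d'')$ contributes
$$
\Big(\frac2{\pi^3}\Big)^{1/2}\frac{\langle d',d''\rangle}{2\pi}\,Z_{d'}Z_{d''}\,e^{-z^2/2}\,\dot z\int_{\mathbb R^4}\frac{-f'(|x|^2)}{|x|^2}\,dx .
$$
The last integral equals $\pi^2$. So the contribution is $\langle d',d''\rangle Z_{d'}Z_{d''}\Phi'(z)\dot z$, as required. ∎

### 4.2. Gauge fixing

It remains to justify the change of variables in Step 1.

**Lemma 4.2.** *Fix $B$ and let $R$ be large.*

1. *A point which satisfies (4.1) and $R\leq|X|\leq\sqrt2R$ is conjugate to a point of $\Sigma(B_1)$, where $B_1$ does not depend on $R$.*
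2. *The map $\coprod_{(d',d'')}K\times_H\Sigma(B)\to\mathfrak k^4\times V$ is two-to-one onto its image. Its Jacobian is $(q|x|)^N(1+O(1/R))$.*

*Proof.* On the orbit $K\cdot\epsilon$, consider the function
$$
\epsilon_1\longmapsto |x|^{-2}\sum_\alpha(\operatorname{tr}\epsilon_1X_\alpha)^2 .
$$
Its critical points are the $\epsilon_1$ with respect to which the gauge condition holds. The function and its derivatives are within $O(1/R)$ of those of $(\operatorname{tr}\epsilon_1\epsilon)^2$, which has a non-degenerate maximum at $\epsilon$. So it has exactly one critical point in a fixed neighbourhood of $\epsilon$.

Its gradient at $\epsilon$ is $O(|Y|/R)=O(R^{-2})$. Hence the critical point is reached by an element $1+O(R^{-2})$ of $K$. This element changes $(X,v)$ by $O(1/R)$, which proves (1).

Suppose that a point has two preimages, with unit vectors $\epsilon$ and $\epsilon_1$. Then $x\epsilon=x_1\epsilon_1+O(1)$, so $\epsilon_1=\pm\epsilon+O(1/R)$. Different ordered pairs give disjoint orbits, and a change of sign exchanges $d'$ and $d''$. By uniqueness of the critical point, $\epsilon_1=\pm\epsilon$. Both signs occur.

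Finally, an off-diagonal $A\in\mathfrak k$ moves $(X,v)$ by $\mathrm ix[A,\epsilon]+O(|A|)$. The first term has length $q|x||A|$, and it is normal to $\Sigma(B)$ up to an angle $O(R^{-2})$. This gives the Jacobian. ∎

## 5. The coprime case

In this section we assume that $s_\theta(c)\neq s_\theta(d)$ for all $c<d$, and we prove:

**Theorem 5.1.** *Under this assumption, $Z_d(t\theta)\to J_d(\theta)$ as $t\to\infty$.*

### 5.1. Proof of Theorem 5.1

Let $I_\hbar$ be the integral in which $\Lambda$ is replaced by $\Lambda/\hbar$, with the same measure. We integrate over $D$ and $F$ first. Rescale $X,v$ by $\hbar^{1/4}$ and the odd variables by $\hbar^{3/8}$. This identifies $I_\hbar[1]$ with the integral (1.1) for the data
$$
\hbar^{-1/2}\theta,\qquad \hbar^{-1/4}m,\qquad \hbar^{-3/4}W(\hbar^{1/4}v).
$$
By Theorem 3.1(2), we have $I_\hbar[1]=Z_d(\hbar^{-1/2}\theta)$. We compute its limit as $\hbar\to0$.

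Suppose that $U\to0$ along a sequence. By (2.1), a subsequence of the $v$ converges to a point of $\mu^{-1}(\zeta)$. This point is stable, so $A\mapsto Av$ is injective on $\mathfrak g$ there. Hence the $X$ are bounded too. Thus $\{U=0\}$ is compact, and $U$ is bounded below by a positive constant outside any neighbourhood of it.

On $\{U=0\}$, we have $X_\alpha=0$ for $\alpha\neq3$, and $X_3$ is determined by $(X_3+m)v=0$. So this set is a principal $K$-bundle over
$$
\mathcal C=\operatorname{Crit}(W)\cap M^T=\operatorname{Crit}(W|_{M^T}).
$$
In particular, $\mathcal C$ is compact.

The restriction of $\nabla W$ to $\mu^{-1}(\zeta)$ descends to a $T$-invariant vector field $u_0$ on $M$. Choose a $T$-invariant vector field $u_1$ such that:

- $u_1=u_0$ outside a compact set;
- $u_1|_{M^T}$ has finitely many zeros, all non-degenerate;
- at these zeros, the derivative of $u_1$ vanishes on the normal space of $M^T$.

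To construct it, perturb $u_0|_{M^T}$ near $\mathcal C$ and extend the perturbation invariantly. Then subtract the normal linear part near each zero, using an invariant cutoff.

Lift $u_1$ to the map $\tilde u\colon V^{\rm st}\to V$ with $\tilde u(v)\perp\mathfrak gv$. Replace $\nabla W$ by $(1-t)\nabla W+t\tilde u$, for $0\le t\le1$. The zero sets of the resulting potentials $U_t$ lie in one compact subset of $\mathfrak k^4\times V^{\rm st}$. Let $h$ be a smooth function with compact support in $\mathfrak k^4\times V^{\rm st}$, equal to one near that subset.

At $t=0$, the integral $I_\hbar[1-h]$ is exponentially small, by Theorem 3.1(1). By (2.2), the derivative of $I_\hbar[h]$ in $t$ is an integral over the support of $\mathrm dh$. It is therefore exponentially small as well. So we may compute the limit at $t=1$.

By Lemma 5.2 below, this limit is the sum of the indices of $u_1|_{M^T}$. This sum is the total index of $u_0|_{M^T}$ along $\mathcal C$.

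The field $u_0$ is the conjugate-linear dual of $\mathrm dW$. On a component of $M^T$ of dimension $k$, its index is thus $(-1)^k$ times the intersection number of $\mathrm dW$ with the zero section. By Subsection 2.3(3),
$$
\lim_{\hbar\to0}I_\hbar[1]=\int_{\mathcal C}\big(1-\chi(F_p^T)\big)\,d\chi .
$$
Here $F_p$ is the Milnor fibre of $W$ on $M$, so its fixed locus $F_p^T$ is the Milnor fibre of $W|_{M^T}$.

Euler characteristics do not change on passing to the fixed points of a torus. So the right side equals $\int_{\operatorname{Crit}(W)}(1-\chi(F_p))\,d\chi$. By Subsection 2.3(2) and (3), this is $(-1)^{\dim M}\overline{\mathrm{DT}}{}^d(\theta)=J_d(\theta)$. ∎

### 5.2. The contribution of an orbit

**Lemma 5.2.** *Let $t=1$. As $\hbar\to0$, the orbit over a zero of $u_1|_{M^T}$ contributes the index of that zero to $I_\hbar[h]$.*

*Proof.* Let $v$ and $X_3=A$ be a point of the orbit. Write $V=\mathfrak gv\oplus E$ as an orthogonal sum, so that $E$ is the tangent space of $M$. The Hermitian operator $A+m$ preserves both summands, and $(A+m)\gamma v=[A,\gamma]v$ for $\gamma\in\mathfrak g$. The derivative of $\tilde u$ at $v$ kills $\mathfrak gv$ and takes values in $E$.

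We apply Laplace's method. The powers of $\hbar$ cancel: the auxiliary fields give $\hbar^{n/2+\dim V}$, the directions normal to the orbit give $\hbar^{3n/2+\dim V}$, and the odd variables give $\hbar^{-2n-2\dim V}$. The Gaussian integral which remains is a product of three factors.

*The gauge directions.* The form $(\gamma v)^\dagger\gamma'v$ is real on $\mathfrak k$, because $\mu(v)$ is central. It is invariant under $e^{\mathrm it\operatorname{ad}A}$. So $\mathfrak k$ is an orthogonal sum of subspaces on which $|\gamma v|=g|\gamma|$ and $(\operatorname{ad}A)^2=a^2$, with $g>0$. Put $b=g^2+a^2/2$.

Take as a slice the variations $X\to X+\hat X$ and $v\to v+\gamma v$ with $\gamma\in\mathfrak k$, together with $E$. On one of the subspaces, the quadratic part of $U_1$ is
$$
b\sum_{\alpha\neq3}|\hat X_\alpha|^2+g^2|\hat X_3|^2+2g^2b\,|\gamma|^2 .
$$
Integration along the orbit cancels $\operatorname{vol}K$, and $dv$ gives the factor $g^2/\pi$ per dimension of $\mathfrak k$. So each dimension contributes
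$$
\Big(\frac2{\pi^3}\Big)^{1/2}\frac{g^2}\pi\Big(\frac\pi b\Big)^{3/2}\Big(\frac\pi{g^2}\Big)^{1/2}\Big(\frac\pi{2g^2b}\Big)^{1/2}=b^{-2}.
$$
On an eigenvector of $\operatorname{ad}A$, the odd variables contribute
$$
\det\begin{pmatrix}a&g\\ g&-a/2\end{pmatrix}^2=b^2 .
$$
Hence this factor is one.

*The normal space of $M^T$.* An eigenvalue $a\neq0$ of $A+m$ on $E$ gives $a^{-2}$ from the even variables and $a^2$ from the odd ones. This factor is also one.

*The tangent space of $M^T$.* Let $\ell$ be the derivative of $u_1|_{M^T}$, a real linear map. The even variables give $|\det\ell|^{-1}$. The odd action is $-\bar\chi\,\delta\tilde u+\delta\tilde u^\dagger\chi$. Its integral is $1$ when $\ell$ is the identity. A linear change of $(\psi,\bar\psi)$ shows that it is $\det\ell$ in general. This factor is the sign of $\det\ell$. ∎

## 6. The comparison with Donaldson–Thomas invariants

With the Gaussian variables $y_j$ of Subsection 1.5, define
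$$
\mathcal B=1+\sum_{k\geq1}\sum_{d_1,\dots,d_k}\mathbb P\Big(\frac{y_1}{|d_1|}<\dots<\frac{y_k}{|d_k|}\Big)\,Z_{d_1}(\theta)\cdots Z_{d_k}(\theta)\,e_{d_1}\cdots e_{d_k}. \tag{6.1}
$$
The following result completes the proofs of Theorems 1.1 and 1.3.

**Theorem 6.1.** *We have $\mathcal B=\mathcal A$ for every $\theta$. Moreover, (1.2) holds for generic $\theta$, and (1.5) holds for all $\theta$.*

### 6.1. Independence of $\theta$

**Proposition 6.2.** *The element $\mathcal B$ does not depend on $\theta$. For any $\theta$, define numbers $J'_d(\theta)$ by factorizing $\mathcal B$ as in (1.4). If $\theta$ is generic, then $Z_d(t\theta)\to J'_d(\theta)$ as $t\to\infty$.*

*Proof.* On the space of pairs $(s,\theta)\in\mathbb R\times\mathbb R^{Q_0}$, put $a_d=\sqrt{|d|}\,(s-s_\theta(d))$ and
$$
\alpha=\sum_dZ_d(\theta)\,e_d\;\mathrm d\Phi(a_d).
$$
Let $d=d'+d''$, and let $z$ be as in Section 4. Then
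$$
\sqrt{|d|}\,a_d=\sqrt{|d'|}\,a_{d'}+\sqrt{|d''|}\,a_{d''},\qquad \sqrt{|d|}\,z=-\sqrt{|d''|}\,a_{d'}+\sqrt{|d'|}\,a_{d''}.
$$
So $(a_d,z)$ is obtained from $(a_{d'},a_{d''})$ by a rotation. It follows that
$$
\mathrm d\Phi(a_{d'})\wedge \mathrm d\Phi(a_{d''})=\mathrm d\Phi(a_d)\wedge \mathrm d\Phi(z).
$$
Theorem 4.1 now gives $\mathrm d\alpha+\frac12[\alpha,\alpha]=0$.

The series (6.1) is the holonomy of this flat connection from $s=-\infty$ to $s=+\infty$. In each degree, the $\theta$-components of $\alpha$ tend to zero as $s\to\pm\infty$. Hence $\mathcal B$ is independent of $\theta$.

Replace $\theta$ by $t\theta$ and let $t\to\infty$. The probability in (6.1) tends to zero unless the slopes $s_\theta(d_j)$ are weakly increasing. If they are, it tends to the product of the corresponding probabilities for the runs of equal slope. By induction on $|d|$, the limits $Z_d^\infty=\lim Z_d(t\theta)$ exist.

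In the limit, (6.1) expresses $\mathcal B$ as a product over slopes of ordered exponentials. If $\theta$ is generic, the generators of one slope $s$ commute. The corresponding factor is then $\exp\big(\sum_{s_\theta(d)=s} Z_d^\infty e_d\big)$. ∎

### 6.2. Proof of Theorem 6.1

Call $\theta$ *very general* if its coordinates are linearly independent over $\mathbb Q$. Then only proportional vectors have equal slopes. By Theorem 5.1 and Proposition 6.2,
$$
J'_d(\theta)=J_d(\theta)\quad\text{if $d$ is primitive and $\theta$ is very general.} \tag{6.2}
$$

We prove that $\mathcal B_d=\mathcal A_d$ by induction on $|d|$. The inductive hypothesis gives $J'_c=J_c$ for all $c<d$ and all $\theta$. Therefore $\mathcal B_d-\mathcal A_d=\kappa e_d$, where $\kappa=J'_d(\theta)-J_d(\theta)$ for every $\theta$.

Let $Q^\sharp$ be obtained from $Q$ by adding a vertex $\infty$ and one massless arrow from $\infty$ to each vertex of $Q$. The component of the moment map at $\infty$ bounds the new arrows. So $(Q^\sharp,W,m)$ is confining. In the degrees $(c,0)$, its integrals and invariants are those of $Q$.

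Work modulo all degrees which are not at most $(d,1)$, and take a very general parameter for $Q^\sharp$. The vectors $(c,1)$ are primitive. By (6.2), the factorizations of $\mathcal B^\sharp$ and $\mathcal A^\sharp$ differ only in the coefficient of $e_{(d,0)}$. Since $J_{(0,1)}=1$, the component of $\mathcal B^\sharp-\mathcal A^\sharp$ in degree $(d,1)$ is
$$
\kappa\,e_{(d,0)}e_{(0,1)}\qquad\text{or}\qquad\kappa\,e_{(0,1)}e_{(d,0)},
$$
according to the order of the two slopes. Both orders occur, and $\mathcal B^\sharp-\mathcal A^\sharp$ does not depend on the parameter. Hence
$$
0=\kappa\,[e_{(d,0)},e_{(0,1)}]=\kappa\,|d|\,e_{(d,1)} .
$$
So $\kappa=0$ and $\mathcal B=\mathcal A$. Proposition 6.2 now gives (1.2).

For (1.5), we use the inversion of [Rei] inside an expectation. Substitute (6.1) for each $\mathcal A_{d_j}$ on the right side of (1.5). The coefficient of
$$
Z_{c_1}\cdots Z_{c_l}\,e_{c_1}\cdots e_{c_l}
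$$
is a sum over the ways of cutting $(c_1,\dots,c_l)$ into consecutive blocks.

Let $y_j$ be the Gaussian variables attached to the $c_j$. Consider the polygonal path with steps $(|c_j|,y_j)$. Let $\mathcal D$ be the set of its concave interior vertices, and let $\mathcal E$ be the set of vertices below the chord joining its ends.

Within a block, the differences of the slopes $y_j/|c_j|$ are uncorrelated with the sum of the $y_j$, hence independent of it. So the product of the probabilities attached to a set of cuts $\mathcal S$ is the probability that $\mathcal D\subset\mathcal S\subset\mathcal E$. The coefficient is therefore the expectation of
$$
\sum_{\mathcal D\subset\mathcal S\subset\mathcal E}(-1)^{|\mathcal S|}.
$$
This sum vanishes unless $\mathcal D=\mathcal E$.

For $l>1$, that equality almost surely fails. If $\mathcal E$ is not empty, the vertex farthest below the chord is convex. If $\mathcal E$ is empty, the vertex farthest above the chord is concave. Only the term $l=1$ remains, and it equals $Z_d(\theta)e_d$. ∎

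### 6.3. Examples

If $Q$ is symmetric, the right side of (1.3) vanishes and every $\theta$ is generic. So $Z_d(\theta)=J_d(\theta)$, without taking a limit. For one vertex and no arrows, this is $(-1)^{N-1}/N^2$ in dimension $N$, in agreement with [MNS].

For the Kronecker quiver with $k$ arrows from $1$ to $2$, put $t=\theta_2-\theta_1$. Integrating (1.3) from $t=-\infty$ gives
$$
Z_{(1,1)}=k\,\Phi\Big(\frac t{\sqrt2}\Big),\qquad Z_{(1,2)}=k^2\int_{-\infty}^{t/\sqrt6}\Phi(\sqrt3u)\,\mathrm d\Phi(u)-\frac k2\,\Phi\Big(\sqrt{\tfrac23}\,t\Big).
$$
As $t\to\infty$, the second integral tends to $\binom k2$, the Euler characteristic of the moduli space $\operatorname{Gr}(2,k)$. On the wall $t=0$, it equals $k(k-3)/12$.
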